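\documentclass{amsart}
\usepackage{amssymb,hyperref}
\usepackage{a4wide}

\title{Hook formulas for weighted Dyck tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dyck paths, Dyck tilings, hook length formulas}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\D{\mathcal{D}}
\newcommand\LL{\mathcal{L}}
\newcommand\C{\mathrm{Chord}}
\newcommand\Dyck{\mathrm{Dyck}}
\newcommand\HT{\mathrm{ht}}
\newcommand\wt{\mathrm{wt}}
\newcommand\lm{\lambda/\mu}
\newcommand\qint[1]{\left[ #1\right]_q}
\newcommand\ch[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
  Kenyon and Wilson conjectured, and Kim proved, two product formulas for Dyck
  tilings, one with a fixed lower path and one with a fixed upper path. We
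  extend both formulas by a free parameter, which enters through the heights of
  the tiles. We then show that the first formula has no further extension of the
  same form. Suppose that each Dyck tile has a nonzero weight depending
  arbitrarily on its shape and position. If the sum over tilings is always a
  nonzero product over the chords of the lower path, then the weights are ours,
  except for the weight of one corner cell. As a consequence, the joint
  distribution of the area and the number of tiles has a hook formula only in
  the case found by Kenyon and Wilson.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We draw lattice paths with up steps $U=(1,1)$ and down steps $D=(1,-1)$, and we
write $\lambda_i$ for the height of a path $\lambda$ at $x=i$. Let $\Dyck(2n)$ be
the set of \emph{Dyck paths} of length $2n$, that is, paths from $(0,0)$ to
$(2n,0)$ with nonnegative heights. Paths are concatenated as words, and
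$\Delta_n=U^nD^n$. An up step of a Dyck path $\lambda$ together with its matching
down step is a \emph{chord}, and $\C(\lambda)$ is the set of chords. The
\emph{span} of a chord $c$ is the closed interval of $x$-coordinates from the
start of its up step to the end of its down step. The \emph{length} $|c|$ is half
the length of the span, and the \emph{height} $\HT(c)$ is the height at which the
up step ends.

For integers $i,h$ with $i+h$ odd, the \emph{cell} $s=(i,h)$ is the square with
vertices $(i\pm1,h)$ and $(i,h\pm1)$. It lies in \emph{column} $i$ and has height
$\HT(s)=h$. A \emph{Dyck tile} $\eta$ is a set of cells whose centers are the
vertices of a translated Dyck path. Its height $\HT(\eta)$ is the height of its
leftmost cell. If $\mu\in\Dyck(2n)$ lies weakly above $\lambda\in\Dyck(2n)$, then
$\lm$ denotes the set of cells between the two paths. A \emph{(cover-inclusive)
  Dyck tiling} of $\lm$ is a partition $T$ of $\lm$ into Dyck tiles with the
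following property: whenever a cell of $\eta\in T$ lies above a cell of
$\eta'\in T$ in the same column, $\eta'$ contains a vertical translate of $\eta$.
We write $\D(\lm)$ for the set of these tilings, which is empty if $\mu$ is not
weakly above $\lambda$. The numbers of cells and of tiles are $|\lm|$ and $|T|$.

Dyck tilings were introduced by Kenyon and Wilson \cite{KW} for the double-dimer
model, and by Shigechi and Zinn-Justin \cite{SZJ} for Kazhdan--Lusztig
polynomials. Put $\qint{n}=1+q+\dots+q^{n-1}$ and
$\qint{n}!=\qint1\cdots\qint{n}$. Kenyon and Wilson conjectured that
\begin{align}
  \sum_{\mu\in\Dyck(2n)}\sum_{T\in\D(\lm)} q^{(|\lm|+|T|)/2}
  &=\frac{\qint{n}!}{\prod_{c\in\C(\lambda)}\qint{|c|}}, \label{eq:KW1}\\
  \sum_{\lambda\in\Dyck(2n)}\sum_{T\in\D(\lm)} q^{|T|}
  &=\prod_{c\in\C(\mu)}\qint{\HT(c)}. \label{eq:KW2}
\end{align}
Kim \cite{Kim} proved both formulas, and Konvalinka independently proved the
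second. Kim, M\'esz\'aros, Panova and Wilson \cite{KMPW} then gave a bijection
which reduces \eqref{eq:KW1} to the $q$-hook formula for forests of Bj\"orner and
Wachs \cite{BW}. Analogs for other kinds of tiles were studied by
Josuat-Verg\`es and Kim \cite{JVK} and by Shigechi \cite{ShiB,ShiR}.

Tiles with more general weights have also appeared. Karrila, Kyt\"ol\"a and
Peltola \cite[Theorem~2.9]{KKP1} extended the matrix inversion of \cite{KW} to
arbitrary tile weights, and in \cite{KKP2} they used weights depending on the
height to relate conformal blocks to pure partition functions. Shigechi
\cite{ShiJW} expressed the coefficients of the Jones--Wenzl projections as sums
over $\D(\lambda/\Delta_n)$ with weights of this kind. We are not aware of an
extension of \eqref{eq:KW1} to such weights, and our first result supplies one.
For a Dyck tiling $T$ let
\[
\wt_{q,z}(T)=\prod_{\eta\in T}\frac{1-zq^{\HT(\eta)-1}}{1-zq^{\HT(\eta)}}.
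\]

\begin{thm}\label{thm:1}
  For every $\lambda\in\Dyck(2n)$,
\[
\sum_{\mu\in\Dyck(2n)}\sum_{T\in\D(\lm)}
\frac{q^{(|\lm|+|T|)/2}\,\wt_{q,z}(T)}{\prod_{c\in\C(\mu)}(1-zq^{\HT(c)})}
=\frac{1}{\prod_{i=1}^n(1-zq^i)}\cdot
\frac{\qint{n}!}{\prod_{c\in\C(\lambda)}\qint{|c|}}.
\]
\end{thm}

\begin{thm}\label{thm:2}
  For every $\mu\in\Dyck(2n)$,
\[
\sum_{\lambda\in\Dyck(2n)}\sum_{T\in\D(\lm)} q^{|T|}\,\wt_{q^2,z}(T)
=\prod_{c\in\C(\mu)}\qint{\HT(c)}\,\frac{1-zq^{\HT(c)-1}}{1-zq^{2\HT(c)-2}}.
\]
\end{thm}

At $z=0$ these are \eqref{eq:KW1} and \eqref{eq:KW2}. At $z=q$ the product
$q^{|T|/2}\wt_{q,z}(T)$ is the weight used in \cite{ShiJW}, with $q^{1/2}$ in
place of $q$. For $\lambda=\Delta_r\Delta_s$ all tiles are single cells, and
Theorem~\ref{thm:1} becomes a limiting case of Schlosser's elliptic enumeration
of lattice paths \cite{Sch}.

One may hope for still more parameters. Schlosser's formula suggests an elliptic
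version, and the final remarks of \cite{Kim} raise the problem of weighting the
area and the number of tiles independently. Our third result determines all
extensions of \eqref{eq:KW1} that are products over chords.

A \emph{weight} is a function $w$ which assigns a nonzero complex number to each
Dyck tile made of cells $(i,h)$ with $1\le h<i$. It may depend on the shape and
on the position of the tile. For $\lambda\in\Dyck(2n)$ let
\[
Z_w(\lambda)=\sum_{\mu\in\Dyck(2n)}\sum_{T\in\D(\lm)}\prod_{\eta\in T}w(\eta).
\]

\begin{defn}\label{defn:hook}
  The weight $w$ has a \emph{hook formula in length $2n$} if there are a number
  $C_n\ne0$ and a function $\phi$ with nonzero values such that
\[
Z_w(\lambda)=C_n\prod_{c\in\C(\lambda)}\phi(c)
\qquad\text{for all }\lambda\in\Dyck(2n).
\]
Here $\phi(c)$ may depend arbitrarily on the positions of the two steps of $c$ in
the plane. If one function $\phi$ works for all $n$, we say that $w$ has a
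\emph{hook formula}.
\end{defn}

A \emph{Chebyshev sequence} is a sequence $a=(a_h)$ of nonzero numbers, indexed
by an interval of integers, such that $a_{h-1}+a_{h+1}=\delta a_h$ for a constant
$\delta$. The typical example is $a_h=q^{-h/2}(1-zq^h)$. Such a sequence defines
the weight
\[
w_a(\eta)=\frac{a_{\HT(\eta)-1}}{a_{\HT(\eta)}}
\prod_{s\in\eta}\frac{a_{\HT(s)}}{a_{\HT(s)+1}}.
\]
Theorem~\ref{thm:1} amounts to a product formula for $Z_{w_a}$, see
\eqref{eq:Za}.

\begin{thm}\label{thm:3}
  Let $w$ be a weight.
  \begin{enumerate}
  \item If $w$ has a hook formula in length $2n$, then there is a Chebyshev
    sequence $a_2,\dots,a_n$ such that $w(\eta)=w_a(\eta)$ for every tile $\eta$
    of height at least $3$ lying below $\Delta_n$.
  \item Assume that $Z_w(\lambda)\ne0$ for all Dyck paths $\lambda$. Then $w$ has
    a hook formula if and only if there is a Chebyshev sequence $(a_h)_{h\ge0}$
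    such that $w(\eta)=w_a(\eta)$ for every tile $\eta$ other than the single
    cell $(2,1)$.
  \end{enumerate}
\end{thm}

In part (1) both $w$ and $\phi$ may be chosen for the given $n$. Thus, even for
one value of $n$, no new parameter can occur above the two lowest levels.

Section~\ref{sec:label} encodes Dyck tilings by labels on chords.
Section~\ref{sec:proof2} contains the proof of Theorem~\ref{thm:2}, which only
requires keeping track of heights in Kim's argument. In Section~\ref{sec:proof1}
we prove a generalization of Theorem~\ref{thm:1} in which the endpoints of the
upper path are free. Theorem~\ref{thm:3} is proved in Section~\ref{sec:proof3},
and Section~\ref{sec:final} gives two consequences and some open questions.

\section{Labeled chords}
\label{sec:label}

Let $\lambda$ be a translated Dyck path. Let $\mu$ be a lattice path with the
same range of $x$-coordinates such that all the numbers
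$d_i=(\mu_i-\lambda_i)/2$ are nonnegative integers.

\begin{defn}
  A \emph{labeling} of $\lm$ is a map $\ell:\C(\lambda)\to\{0,1,2,\dots\}$ such
  that
  \begin{itemize}
  \item[(L1)] $\ell(c)\le\ell(c')$ if the span of $c$ contains the span of $c'$;
  \item[(L2)] $\ell(c)\le d_i$ for every integer $i$ in the span of $c$.
  \end{itemize}
  The set of labelings is denoted by $\LL(\lm)$.
\end{defn}

These are the labeled trees of Lascoux and Sch\"utzenberger \cite{LS}. Their
relation to Dyck tilings is due to Shigechi and Zinn-Justin \cite{SZJ}, and it is
also behind the truncated tilings of \cite{Kim}. We include a proof because we
need the explicit correspondence.

For $1\le r\le d_i$, we say that the cell $(i,\lambda_i+2r-1)$ is in \emph{layer}
$r$. Given a labeling $\ell$, let $\ell_i$ be the label of the chord containing
the step of $\lambda$ from $x=i-1$ to $x=i$.

\begin{lem}\label{lem:label}
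  Let $\lambda,\mu\in\Dyck(2n)$ with $\mu$ weakly above $\lambda$. Given
  $\ell\in\LL(\lm)$, glue the two cells of layer $r$ in columns $i-1$ and $i$
  whenever $r\le\ell_i$. This defines a bijection from $\LL(\lm)$ to $\D(\lm)$.
\end{lem}
\begin{proof}
  Let $T\in\D(\lm)$, and call two adjacent cells glued if they belong to the same
  tile. Suppose that $s,s'\in\eta$ are glued and that $s-(0,2)$ belongs to a tile
  $\eta'$. Then $\eta'$ contains a vertical translate of $\eta$. This translate is
  $\eta-(0,2)$, since a tile has at most one cell in each column. Hence $s-(0,2)$
  and $s'-(0,2)$ are glued cells of $\lm$. Repeating this argument, which is
  symmetric in $s$ and $s'$, shows two things. Glued cells lie in the same layer,
  and columns $i-1$ and $i$ are glued exactly in the layers $1,\dots,\ell_i$ for
  some $\ell_i\le\min(d_{i-1},d_i)$.

  Conversely, any integers $0\le\ell_i\le\min(d_{i-1},d_i)$ divide $\lm$ into
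  strips with the cover-inclusive property. The strips of layer $r$ with more
  than one cell follow the maximal runs of steps of $\lambda$ with $\ell_i\ge r$.
  Such a run is a Dyck word if and only if, along with any step, it contains the
  matching step and all steps in between. This holds for all runs and all $r$ if
  and only if the $\ell_i$ come from labels on chords satisfying (L1). Given
  (L1), the bounds $\ell_i\le\min(d_{i-1},d_i)$ are equivalent to (L2).
\end{proof}

If $\lambda$ and $\mu$ have the same endpoints, then $d_i=0$ at the first and the
last peak of $\lambda$. Thus (L2) has the following consequence.

\begin{lem}\label{lem:zero}
  If $\lambda,\mu\in\Dyck(2n)$, then every chord of $\lambda$ whose span contains
  the first or the last peak of $\lambda$ has label $0$.
\end{lem}

Next we express the weight of a tiling by its labeling. The heights of the chords
of a path are the heights at which its up steps end. Therefore, raising a valley
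over a cell of height $h$ replaces one $h$ by $h+1$ in the multiset of chord
heights. For any nonzero numbers $b_h$ it follows that
\begin{equation}\label{eq:cells}
\prod_{s\in\lm}\frac{b_{\HT(s)}}{b_{\HT(s)+1}}
=\frac{\prod_{c\in\C(\lambda)}b_{\HT(c)}}{\prod_{c\in\C(\mu)}b_{\HT(c)}}.
\end{equation}

\begin{lem}\label{lem:weight}
  If $T\in\D(\lm)$ corresponds to $\ell$, then for any nonzero numbers $a_h$,
\[
\prod_{\eta\in T}\frac{a_{\HT(\eta)-1}}{a_{\HT(\eta)}}
\prod_{c\in\C(\mu)}\frac1{a_{\HT(c)}}
=\frac{\prod_{c\in\C(\lambda)}a_{\HT(c)-1+2\ell(c)}}
{a_{\mu_0}a_{\mu_1}\cdots a_{\mu_{2n-1}}}.
\]
\end{lem}
\begin{proof}
  Put $y_h=a_{h-1}/a_h$. The product of $y_{\HT(\eta)}$ over the tiles is the
  product of $y_{\HT(s)}$ over the cells which are not glued to a cell on their
  left. By \eqref{eq:cells}, the product over all cells of $\lm$ is
  $\prod_{c\in\C(\lambda)}a_{\HT(c)-1}\big/\prod_{c\in\C(\mu)}a_{\HT(c)-1}$.

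  Let $c$ be a chord of $\lambda$ of height $h$. The cells glued to the left
  across its two steps have heights $h,h+1,\dots,h+2\ell(c)-1$, and the product
  of their factors is $a_{h-1}/a_{h-1+2\ell(c)}$. Dividing by these products gives
\[
\prod_{\eta\in T}y_{\HT(\eta)}
=\frac{\prod_{c\in\C(\lambda)}a_{\HT(c)-1+2\ell(c)}}
{\prod_{c\in\C(\mu)}a_{\HT(c)-1}}.
\]
Finally, the two steps of a chord of $\mu$ of height $h$ start at heights $h-1$
and $h$, so
$\prod_{c\in\C(\mu)}a_{\HT(c)-1}a_{\HT(c)}=a_{\mu_0}\cdots a_{\mu_{2n-1}}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}
\label{sec:proof2}

The recursion of Kim and Konvalinka \cite[Section~2]{Kim} preserves the heights
of the tiles, so it proves the following more general statement.

\begin{prop}\label{prop:col}
  Let $y_1,y_2,\dots$ be indeterminates. Define $\psi_1=1$ and
  $\psi_h=1+y_{h-1}\psi_{h-1}$ for $h\ge2$. Then for $\mu\in\Dyck(2n)$,
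\[
\sum_{\lambda\in\Dyck(2n)}\sum_{T\in\D(\lm)}\prod_{\eta\in T}y_{\HT(\eta)}
=\prod_{c\in\C(\mu)}\psi_{\HT(c)}.
\]
\end{prop}
\begin{proof}
  Call the left hand side $W(\mu)$. We use induction on $\sum_c\HT(c)$, the case
  $n=0$ being trivial. Choose a peak $(i,h)$ of $\mu$, and let $s$ be the cell
  $(i,h-1)$. The tilings with upper path $\mu$ fall into two classes.

  Case 1: $\{s\}$ is a tile. Then $h\ge2$. Let $\mu'$ be obtained from $\mu$ by
  turning the peak into a valley. Removing $s$ is a bijection onto the tilings
  with upper path $\mu'$, so this class contributes $y_{h-1}W(\mu')$.

  Case 2: $\{s\}$ is not a tile. If $s\notin\lm$, then $\lambda$ also has the peak
  $(i,h)$. If $s\in\lm$, then the neighbors of $s$ in its tile are lower than $s$,
  so $s$ is a peak of that tile. Thus we are in this case exactly when $\lambda$
  has a peak at $x=i$ whose chord has label $d_i$. Then $d_{i-1}=d_i=d_{i+1}$.
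  Delete the two steps at $x=i$ from both paths, and let $\mu''$ be the new upper
  path. The remaining labels form a labeling. The operation is reversible,
  because by (L2) a chord inserted with label $d_{i-1}$ satisfies (L1). It
  changes neither the number of tiles nor their heights, so this class
  contributes $W(\mu'')$.

  The chord heights of $\mu''$ are those of $\mu$ with one $h$ removed, and those
  of $\mu'$ are those of $\mu$ with one $h$ replaced by $h-1$. The recurrence for
  $\psi_h$ completes the induction.
\end{proof}

Now take $y_h=a_{h-1}/a_h$ with $a_h=q^{-h}-zq^h$. Then
$\prod_{\eta\in T}y_{\HT(\eta)}=q^{|T|}\wt_{q^2,z}(T)$ and
\[
\psi_h=\frac{a_0+a_1+\dots+a_{h-1}}{a_{h-1}}
=\qint{h}\,\frac{1-zq^{h-1}}{1-zq^{2h-2}},
\]
which proves Theorem~\ref{thm:2}.

\section{Proof of Theorem~\ref{thm:1}}
\label{sec:proof1}

In this section $v$ and $z$ are indeterminates and $q=v^2$. For all integers $h$
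and $k$ let
\[
a_h=v^{-h}-zv^h,\qquad
\ch{k}=\frac{v^k-v^{-k}}{v-v^{-1}},\qquad
X(h)=-\frac{v^{-h}+zv^h}{v-v^{-1}}.
\]
We write $\ch{k}!=\ch1\cdots\ch{k}$. The computations below rest on the identity
\begin{equation}\label{eq:X}
X(h+k)-X(h-k)=\ch{k}\,a_h.
\end{equation}

We first rewrite Theorem~\ref{thm:1} as
\begin{equation}\label{eq:sym}
\sum_{\mu\in\Dyck(2n)}\sum_{T\in\D(\lm)}
\prod_{\eta\in T}\frac{a_{\HT(\eta)-1}}{a_{\HT(\eta)}}
\prod_{c\in\C(\mu)}\frac1{a_{\HT(c)}}
=\frac{1}{a_1\cdots a_n}\cdot\frac{\ch{n}!}{\prod_{c\in\C(\lambda)}\ch{|c|}}.
\end{equation}
To see the equivalence, put $e=\sum_{c\in\C(\lambda)}|c|$. This number counts the
pairs of equal or nested chords, so it also equals $\sum_{c\in\C(\lambda)}\HT(c)$.
Hence $\sum_{c\in\C(\mu)}\HT(c)=e+|\lm|$. Since $a_h=v^{-h}(1-zq^h)$ and
$\ch{k}=v^{1-k}\qint{k}$, each side of \eqref{eq:sym} is $v^e$ times the
corresponding side of Theorem~\ref{thm:1}.

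Following an idea of Kim \cite[Section~3]{Kim}, we release the endpoints of the
upper path. All matrices below have rows and columns indexed by the integers, and
each has finitely many nonzero diagonals. For $\lambda\in\Dyck(2n)$ and an integer
$h$, let $\lambda^h=\lambda+(0,h)$ and define the matrix $B_h(\lambda)$ by
\[
B_h(\lambda)(x,y)=\sum_{\mu}\ \sum_{\ell\in\LL(\lambda^h/\mu)}
\frac{\prod_{c\in\C(\lambda)}a_{h+\HT(c)-1+2\ell(c)}}
{a_{\mu_0}a_{\mu_1}\cdots a_{\mu_{2n-1}}}.
\]
Here $\mu$ ranges over the lattice paths from $(0,x)$ to $(2n,y)$ such that all
$(\mu_i-\lambda_i-h)/2$ are nonnegative integers, and $\HT(c)$ is measured in
$\lambda$. By Lemmas~\ref{lem:label} and \ref{lem:weight}, the left hand side of
\eqref{eq:sym} is $B_0(\lambda)(0,0)$.

Let $A$ be the matrix with $A(x,y)=1/a_x$ if $|x-y|=1$ and $A(x,y)=0$ otherwise.
For $k\ge0$ let
\[
F_{k,h}(x)=\prod_{j=1}^k\bigl(X(x)-X(h+k-2j)\bigr).
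\]
By \eqref{eq:X}, for every integer $t$,
\begin{equation}\label{eq:F}
F_{k,h}(h+k+2t)=\prod_{r=1}^k\ch{t+r}\,a_{h+t+r-1}.
\end{equation}
Let $S_{k,h}$ be the diagonal matrix whose entry at $x$ is $F_{k,h}(x)/\ch{k}!$ if
$x-h-k\in\{0,2,4,\dots\}$, and $0$ otherwise.

\begin{thm}\label{thm:gen}
  For every $\lambda\in\Dyck(2n)$ and every integer $h$,
\[
B_h(\lambda)=\frac{\ch{n}!}{\prod_{c\in\C(\lambda)}\ch{|c|}}\,A^nS_{n,h}A^n.
\]
\end{thm}

This implies \eqref{eq:sym}. Indeed, only the intermediate index $n$ contributes
to the $(0,0)$ entry of $A^nS_{n,0}A^n$, and by \eqref{eq:F} that entry is
\[
\frac1{a_0\cdots a_{n-1}}\cdot a_0\cdots a_{n-1}\cdot\frac1{a_n\cdots a_1}
=\frac1{a_1\cdots a_n}.
\]
The proof of Theorem~\ref{thm:gen} has three steps.

\subsection{Step 1: The powers of $A$}

Up to signs and normalization, $A$ is the Askey--Wilson divided difference
operator, and \eqref{eq:power} below is Cooper's formula \cite{Cooper} for its
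powers.

\begin{lem}\label{lem:power}
  Let $i,j\ge0$, $k=i+j$ and $y=x+i-j$. Then
\begin{equation}\label{eq:power}
A^k(x,y)=\frac{\ch{k}!}{\ch{i}!\ch{j}!}\cdot
\frac{a_y}{a_{x-j}a_{x-j+1}\cdots a_{x+i}}.
\end{equation}
If $k\ge1$, then moreover
\begin{equation}\label{eq:last}
\begin{aligned}
A^{k-1}(x,y-1)A(y-1,y)&=\frac{\ch{i}a_{x+i}}{\ch{k}a_y}\,A^k(x,y),\\
A^{k-1}(x,y+1)A(y+1,y)&=\frac{\ch{j}a_{x-j}}{\ch{k}a_y}\,A^k(x,y).
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
  Formula \eqref{eq:power} is clear for $k=0$. If it holds for $k-1$, then
  \eqref{eq:last} holds with $A^k(x,y)$ replaced by the right hand side of
  \eqref{eq:power}. The two left hand sides of \eqref{eq:last} add up to
  $A^k(x,y)$. By \eqref{eq:X},
\[
\ch{i}a_{x+i}+\ch{j}a_{x-j}=X(x+2i)-X(x-2j)=\ch{k}a_y,
\]
so \eqref{eq:power} holds for $k$.
\end{proof}

\subsection{Step 2: Two identities for $S_{k,h}$}

\begin{lem}\label{lem:nest}
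  For $k\ge1$ we have $S_{k,h}=\sum_{l\ge0}a_{h+2l}\,S_{k-1,h+2l+1}$.
\end{lem}
\begin{proof}
  Comparing factors and using \eqref{eq:X}, we get
\[
F_{k,h}(x)-F_{k,h+2}(x)=\bigl(X(h+k)-X(h-k)\bigr)F_{k-1,h+1}(x)
=\ch{k}a_hF_{k-1,h+1}(x).
\]
Since $F_{k,h+2}(h+k)=0$, this gives $S_{k,h}-S_{k,h+2}=a_hS_{k-1,h+1}$. In each
entry the sum is finite and telescopes.
\end{proof}

The next identity is a relation of star--triangle type. It replaces the
$q$-Chu--Vandermonde computation in \cite{Kim}.

\begin{lem}\label{lem:star}
  For $k\ge1$ we have $S_{1,h}A^{k+1}S_{k,h}=\ch{k+1}\,A^kS_{k+1,h}A$.
\end{lem}
\begin{proof}
  On both sides the $(x,y)$ entry vanishes unless $x\ge h+1$, $y=h+k+2t$ for an
  integer $t\ge0$, and $y=x+i-j$ with $i,j\ge0$ and $i+j=k+1$. Assume these
  conditions. Since $F_{k+1,h}(h+k-1)=0$, the entries of $S_{k+1,h}$ at $y\pm1$
  are $F_{k+1,h}(y\pm1)/\ch{k+1}!$ even when $t=0$. By \eqref{eq:last}, it
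  suffices to show that
\begin{equation}\label{eq:three}
\ch{k+1}a_y\,F_{1,h}(x)F_{k,h}(y)
=\ch{i}a_{x+i}\,F_{k+1,h}(y-1)+\ch{j}a_{x-j}\,F_{k+1,h}(y+1).
\end{equation}
Put $Y_r=\ch{t+r}a_{h+t+r-1}=X(h-1+2t+2r)-X(h-1)$. By \eqref{eq:F},
\[
F_{k,h}(y)=Y_1\cdots Y_k,\qquad F_{k+1,h}(y-1)=Y_0\cdots Y_k,\qquad
F_{k+1,h}(y+1)=Y_1\cdots Y_{k+1}.
\]
Since $x=h-1+2t+2j$, we have $F_{1,h}(x)=Y_j$, and \eqref{eq:X} gives
\[
\ch{i}a_{x+i}=Y_{k+1}-Y_j,\qquad \ch{j}a_{x-j}=Y_j-Y_0,\qquad
\ch{k+1}a_y=Y_{k+1}-Y_0.
\]
After division by $Y_1\cdots Y_k$, equation \eqref{eq:three} becomes the obvious
identity
\[
(Y_{k+1}-Y_0)Y_j=(Y_{k+1}-Y_j)Y_0+(Y_j-Y_0)Y_{k+1}. \qedhere
\]
\end{proof}

Put $G_{k,h}=\ch{k}!\,A^kS_{k,h}A^k$. Lemma~\ref{lem:star} implies
$G_{1,h}G_{k,h}=G_{k+1,h}$. Hence $G_{k,h}=G_{1,h}^k$ for $k\ge1$, and
\begin{equation}\label{eq:G}
G_{m,h}G_{n,h}=G_{m+n,h}\qquad(m,n\ge1).
\end{equation}

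\subsection{Step 3: Induction on $n$}

We must show that $B_h(\lambda)=G_{n,h}/\prod_{c\in\C(\lambda)}\ch{|c|}$ for all
$h$. For $n=0$ both sides are $S_{0,h}$. Let $n\ge1$.

Case 1: $\lambda=\nu\rho$ for nonempty Dyck paths $\nu$ and $\rho$. Cutting $\mu$
and $\ell$ at the end of $\nu$ gives $B_h(\lambda)=B_h(\nu)B_h(\rho)$. The claim
follows from the induction hypothesis and \eqref{eq:G}.

Case 2: $\lambda=U\nu D$ with $\nu\in\Dyck(2n-2)$. Fix the label $l$ of the outer
chord. Delete the first and last steps of $\mu$, and subtract $l$ from the labels
of the other chords. By (L1) and (L2), the result is a term of
$B_{h+2l+1}(\nu)$. Conversely, any term of $B_{h+2l+1}(\nu)$ may be extended by
arbitrary first and last steps, because $d_0\ge d_1$ and $d_{2n}\ge d_{2n-1}$ hold
automatically. The outer chord contributes the factor $a_{h+2l}$. Thus, by the
induction hypothesis and Lemma~\ref{lem:nest},
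\[
B_h(\lambda)=\sum_{l\ge0}a_{h+2l}\,A\,B_{h+2l+1}(\nu)\,A
=\frac{\ch{n-1}!}{\prod_{c\in\C(\nu)}\ch{|c|}}\,A^nS_{n,h}A^n.
\]
This is the claim, since the outer chord has length $n$.

This completes the proofs of Theorems~\ref{thm:gen} and \ref{thm:1}.

\medskip

By \eqref{eq:cells}, formula \eqref{eq:sym} can also be written as
\begin{equation}\label{eq:Za}
Z_{w_a}(\lambda)=\frac{\ch{n}!}{a_1\cdots a_n}
\prod_{c\in\C(\lambda)}\frac{a_{\HT(c)}}{\ch{|c|}}.
\end{equation}
Each $\ch{k}$ is a polynomial in $\delta=v+v^{-1}$. So is
$\ch{n}!/\prod_c\ch{|c|}$, which is a product of Gaussian binomial coefficients in
symmetric form. Both sides of \eqref{eq:Za} are unchanged when the sequence $a$ is
rescaled, and the multiples of $(v^{-h}-zv^h)$ are dense among the solutions of
the recurrences $a_{h-1}+a_{h+1}=\delta a_h$. Hence \eqref{eq:Za} holds for every
Chebyshev sequence $a_0,\dots,a_n$, with $\ch{n}!/\prod_c\ch{|c|}$ read as a
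polynomial in $\delta$.

For example, under $w_a$ a single cell of height $h$ has weight
$u_h=a_{h-1}/a_{h+1}$, and a three-cell tile of height $h$ has weight
$u_hu_{h+1}$. The six tilings with lower path $UDUDUD$ give
\[
(1+u_1)^2+u_1^2u_2+u_1u_2=(1+u_1)(1+u_1+u_1u_2)
=\frac{\ch2a_1}{a_2}\cdot\frac{\ch3a_1}{a_3}.
\]

\section{Proof of Theorem~\ref{thm:3}}
\label{sec:proof3}

A \emph{triangle} is a pair $(P,N)$, where $P=(2m+h,h)$ and $m,h,N$ are
nonnegative integers. We identify it with the region between $\Delta_N+P$ and the
horizontal line through $P$, and we call $h$ its \emph{base height}. Fix a weight
$w$ and a function $\phi$ as in Definition~\ref{defn:hook}. Let $Z(P;\lambda)$ be
defined like $Z_w(\lambda)$, but with all tiles translated by $P$, and let
$\Phi(P;\lambda)=\prod_{c\in\C(\lambda)}\phi(c+P)$.

We call $(P,N)$ \emph{good} if $Z(P;\lambda)/\Phi(P;\lambda)$ is the same for all
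$\lambda\in\Dyck(2N)$. This common value is nonzero, since $Z(P;\Delta_N)=1$. Put
\[
\kappa(Q;r,s)=\Phi(Q;\Delta_r\Delta_s)/\Phi(Q;\Delta_{r+s}).
\]
In a good triangle, replacing a factor $\Delta_{r+s}$ of a path by
$\Delta_r\Delta_s$ multiplies $Z$ by $\kappa(Q;r,s)$, where $Q$ is the point at
which the factor starts. We call this the \emph{splitting rule}.

\subsection{Step 1: Passing to smaller triangles}

\begin{lem}\label{lem:sub}
  If $(P,N)$ is good and $0\le m<N$, then $(P+(2m+1,1),N-m-1)$ and
  $(P+(1,1),N-m-1)$ are good.
\end{lem}
\begin{proof}
  The two statements are mirror images. We prove the first by induction on $m$,
  measuring coordinates from $P$. Let $\rho\in\Dyck(2N-2m-2)$, and consider a
  tiling with lower path $\Delta_mU\rho D$. By Lemma~\ref{lem:zero} only chords of
  $\rho$ can have positive labels. In particular, the cells in columns at most
  $2m$ are tiles by themselves.

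  The upper path begins with $U^mD^iU$ for some $0\le i\le m$. Remove the $m-i$
  cells between $U^mD^mU$ and $U^mD^iUD^{m-i}$, and let $\gamma_i$ be the product
  of their weights. What remains is an arbitrary tiling with lower path
  $\Delta_{m-i}\rho+(2i+1,1)$. Since $\gamma_m=1$, we obtain
\[
Z(P;\Delta_mU\rho D)=Z(P+(2m+1,1);\rho)
+\sum_{i=0}^{m-1}\gamma_i\,Z(P+(2i+1,1);\Delta_{m-i}\rho).
\]
As functions of $\rho$, the left hand side and, by induction, all terms of the sum
are constant multiples of $\Phi(P+(2m+1,1);\rho)$. Hence so is the remaining term.
\end{proof}

The first statement of the lemma moves the left side of a triangle inward, the
second moves the right side inward, and each raises the base by one. This gives
the following.

\begin{cor}\label{cor:sub}
  If $((0,0),n)$ is good, then every triangle inside it with base height at least
  $2$ is good. If $((0,0),n)$ is good for all $n$, then every triangle with base
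  height at least $1$ is good.
\end{cor}

\subsection{Step 2: The single cells determine all weights}

\begin{lem}\label{lem:unique}
  Let $w$ and $w'$ be weights which agree on the single cells of the triangle
  $(P,N)$. Suppose that all $(P,N')$ with $N'\le N$ are good for $w$ with a
  function $\phi$, and also for $w'$ with a function $\phi'$. Then $w$ and $w'$
  agree on all tiles in $(P,N)$.
\end{lem}
\begin{proof}
  Let $R_h(r,s)=Z(P;U^h\Delta_r\Delta_sD^h)$. By Lemma~\ref{lem:zero} this sum
  involves only single cells, so it is the same for $w$ and $w'$. The splitting
  rule gives $R_h(r,s)=\kappa(P+(h,h);r,s)$. Applying the rule in two ways to
  $U^h\Delta_m\Delta_r\Delta_sD^h$ then gives
\[
\kappa(P+(2m+h,h);r,s)\,R_h(m,r+s)=R_h(m,r)\,R_h(m+r,s).
\]
So all the values of $\kappa$ inside $(P,N)$ are the same for $w$ and $w'$. A Dyck
path which has a valley contains a factor $\Delta_r\Delta_s$ with $r,s\ge1$ at a
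highest valley. By induction on the number of valleys, $Z(P;\lambda)$ is the same
for $w$ and $w'$ whenever $\lambda$ has length at most $2N$.

We now use induction on the number of cells of a tile $\eta$ in $(P,N)$. Suppose
that the centers of $\eta$ form the nonempty Dyck path $\nu$ translated by
$P+(2m+h,h+1)$, where $m\ge1$ and $h\ge0$. The paths
\[
\lambda=U^h\Delta_m\,\nu\,\Delta_1D^h,\qquad
\lambda'=U^{h+1}\Delta_{m-1}\,U\nu D\,D^{h+1}
\]
have length at most $2N$, and $\eta$ is the region between their translates by
$P$. In a tiling with lower path $\lambda$, only chords of $\nu$ can have positive
labels, and there is at most one cell above the last valley. Hence every tile
other than $\eta$ has fewer cells than $\eta$. In a tiling with lower path
$\lambda'$, again only chords of $\nu$ can have positive labels, so adding $\eta$
preserves the cover-inclusive property. Therefore
\[
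Z(P;\lambda)=w(\eta)\,Z(P;\lambda')
+(\text{a polynomial in the weights of smaller tiles}),
\]
and the same equation holds for $w'$. Since $Z(P;\lambda')\neq0$, we get
$w(\eta)=w'(\eta)$.
\end{proof}

\subsection{Step 3: Finding the Chebyshev sequence}

\begin{prop}\label{prop:cheb}
  Suppose that $(P,N)$ has base height $h$ and that all triangles inside it are
  good. Then there is a Chebyshev sequence $a_h,\dots,a_{h+N}$ such that $w=w_a$
  on all tiles in $(P,N)$, and $\ch{k}\ne0$ for $1\le k\le N$. The same holds for
  $N=\infty$.
\end{prop}
\begin{proof}
  Inside $(P,N)$ we have $\kappa(Q;r,s)=Z(Q;\Delta_r\Delta_s)$. The definition of
  $\kappa$ implies
\begin{equation}\label{eq:cocycle}
\kappa(Q;r,s)\,\kappa(Q;r+s,t)=\kappa(Q+(2r,0);s,t)\,\kappa(Q;r,s+t).
\end{equation}
Let $\alpha$ and $\beta$ be the weights of two consecutive cells of the same
height, and let $\gamma$ be the weight of the cell resting on both. For
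$(r,s,t)=(1,1,1)$, equation \eqref{eq:cocycle} reads
\[
(1+\alpha)(1+\beta+\beta\gamma)=(1+\beta)(1+\alpha+\alpha\gamma),
\]
so $\alpha=\beta$. Thus all cells of height $j$ have a common weight $u_j$, and
$1+u_j\ne0$ because it is a value of $\kappa$. Write $u,u',u''$ for
$u_j,u_{j+1},u_{j+2}$. For $(r,s,t)=(1,1,2)$, equation \eqref{eq:cocycle} reads
\[
(1+u)(1+u+2uu'+uu'^2+uu'^2u'')=(1+u+uu')(1+u+uu'+uu'u'').
\]
The difference of the two sides is $uu'\bigl(u'(1+u'')-u''(1+u)\bigr)$. Hence
\begin{equation}\label{eq:rec}
u_{j+1}(1+u_{j+2})=u_{j+2}(1+u_j).
\end{equation}

Choose nonzero $a_h$ and $a_{h+1}$, and define $a_{j+1}=a_{j-1}/u_j$. The numbers
\[
\delta_j=\frac{a_{j-1}+a_{j+1}}{a_j}=(1+u_j)\frac{a_{j+1}}{a_j}
\]
are nonzero, and \eqref{eq:rec} says that $\delta_{j+2}=\delta_j$. Multiplying
$a_h$ by $\theta$ multiplies $\delta_{h+1}$ by $\theta$ and $\delta_{h+2}$ by
$\theta^{-1}$. So we can make all $\delta_j$ equal. Then $a$ is a Chebyshev
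sequence, and $w=w_a$ on single cells.

The sum $Z(P;\Delta_1\Delta_{k-1})$ involves only single cells. By \eqref{eq:Za},
applied to the shifted sequence, it equals $\ch{k}a_{h+1}/a_{h+k}$. Hence
$\ch{k}\ne0$ for $1\le k\le N$. Now \eqref{eq:Za} shows that the triangles
$(P,N')$ are good for $w_a$, and Lemma~\ref{lem:unique} gives $w=w_a$. The argument
is the same for $N=\infty$.
\end{proof}

Part (1) of Theorem~\ref{thm:3} is empty for $n\le3$. For $n\ge4$ it follows from
Corollary~\ref{cor:sub} and Proposition~\ref{prop:cheb}, applied to the triangle
$((2,2),n-2)$.

\subsection{Step 4: The lowest level}

It remains to prove part (2). Let $s_m$ denote the cell $(2m,1)$.

\begin{lem}\label{lem:corner}
  Let $(a_h)_{h\ge0}$ be a Chebyshev sequence with $\ch{k}\ne0$ for all $k\ge1$.
  Let $w'$ be a weight which agrees with $w_a$ on all tiles other than $\{s_1\}$.
  If $Z_{w'}(\Delta_1\Delta_k)\ne0$ for all $k$, then $w'$ has a hook formula.
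\end{lem}
\begin{proof}
  We have $Z_{w'}(\lambda)=Z_{w_a}(\lambda)$ unless $\lambda=UD\,U\rho D\,\nu$ for
  Dyck paths $\rho$ and $\nu$. In that case let $k$ be the length of the chord
  which starts at $(2,0)$. Since $s_1$ is the only cell in its column, the tilings
  having $\{s_1\}$ as a tile correspond to the tilings with lower path
  $\lambda^+=U\,UD\rho\,D\,\nu$. Put $\epsilon=w'(s_1)-w_a(s_1)$. By \eqref{eq:Za},
\[
Z_{w'}(\lambda)=Z_{w_a}(\lambda)+\epsilon Z_{w_a}(\lambda^+)
=\left(1+\epsilon\,\frac{\ch{k}a_2}{\ch{k+1}a_1}\right)Z_{w_a}(\lambda).
\]
The factor in parentheses depends only on $k$, and it is nonzero by the
assumption on $\Delta_1\Delta_k$. We absorb it into the value of $\phi$ at the
chord of length $k$ starting at $(2,0)$.
\end{proof}

This proves the ``if'' direction of part (2). The condition $\ch{k}\neq0$ holds
there because $Z_w(U\Delta_1\Delta_{k-1}D)=\ch{k}a_2/a_{k+1}$.

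Conversely, assume that $w$ has a hook formula. By Corollary~\ref{cor:sub} and
Proposition~\ref{prop:cheb} there is a Chebyshev sequence $(a_h)_{h\ge1}$, with
all $\ch{k}\ne0$, such that $w=w_a$ on the tiles of height at least $2$. Define
$a_0=\delta a_1-a_2$.

\begin{lem}\label{lem:bottom}
  We have $w(s_m)=a_0/a_2$ for all $m\ge2$. In particular $a_0\ne0$.
\end{lem}
\begin{proof}
  We compare the lower paths $\Delta_m\Delta_1\Delta_b$ and $\Delta_{m+1}\Delta_b$
  for $b\ge0$. They coincide from the point $(2m+1,1)$ on. Cut the upper path
  where it crosses $x=2m+1$, say at height $1+2t$.

  Let $V_b(t)$ be the sum, over the possible right parts of the upper path, of the
  product of the weights of the cells between the two paths in columns at least
  $2m+1$. Then $V_b(t)=0$ for $t>b$, and $V_b(b)$ is a single nonzero product. Let
  $L_t$ and $L'_t$ be the analogous sums over the left parts, for columns at most
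  $2m$, with lower paths $\Delta_mU$ and $U^{m+1}D^m$ respectively.

  By Lemma~\ref{lem:zero}, only the middle chord of $\Delta_m\Delta_1\Delta_b$ can
  have a positive label. Let $\tau_r$ be the weight of the three-cell tile over
  this chord in layer $r$, divided by the product of the weights of its cells.
  Then
\begin{align*}
Z_w(\Delta_m\Delta_1\Delta_b)
&=\sum_{t}L_t\,(1+\tau_1+\tau_1\tau_2+\dots+\tau_1\cdots\tau_t)\,V_b(t),\\
Z_w(\Delta_{m+1}\Delta_b)&=\sum_{t}L'_t\,V_b(t).
\end{align*}
By the splitting rule, the ratio of these two numbers does not depend on $b$. For
$b=0$ it is $L_0$. Taking $b=1$ and $b=2$ in turn, we get
\begin{equation}\label{eq:two}
L_1(1+\tau_1)=L_0L'_1,\qquad L_2(1+\tau_1+\tau_1\tau_2)=L_0L'_2.
\end{equation}

Put $\xi=w(s_m)$. We can write $L_0=1+\xi K_0$ and $L_t=\xi K_t$ for $t=1,2$. The
numbers $K_0$, $K_t$, $L'_t$ and $\tau_2$ involve only tiles of height at least
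$2$, so they are rational functions of $\delta,a_1,a_2$. For $t=1,2$ the number
$K_t$ is a product of cell weights times $Z((t,t);\Delta_{m-t}\Delta_{t+1})$.
Hence it is nonzero; this is where we use $m\ge2$. Eliminating $\tau_1$ from
\eqref{eq:two} gives
\begin{equation}\label{eq:xi}
\xi=(1+\xi K_0)E,\qquad\text{where}\quad
E=\frac1{\tau_2}\left((1+\tau_2)\frac{L'_1}{K_1}-\frac{L'_2}{K_2}\right).
\end{equation}
This linear equation in $\xi$ has at most one solution, since $K_0E=1$ would force
$E=0$.

For a generic Chebyshev sequence, $w_a$ has a hook formula by \eqref{eq:Za}, so
$\xi=a_0/a_2$ satisfies \eqref{eq:xi}. All denominators in \eqref{eq:xi} are
nonzero for our sequence. By continuity, $a_0/a_2$ is a solution for our sequence
as well. Thus $w(s_m)=a_0/a_2$.
\end{proof}

Now let $w'$ be equal to $w_a$, except that $w'(s_1)=w(s_1)$. Then $w$ and $w'$
agree on all single cells, so
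$Z_{w'}(\Delta_1\Delta_k)=Z_w(\Delta_1\Delta_k)\ne0$. By Lemma~\ref{lem:corner},
$w'$ has a hook formula, and by Lemma~\ref{lem:unique}, $w=w'$. This completes the
proof of Theorem~\ref{thm:3}.

\section{Final remarks}
\label{sec:final}

Kim \cite[Section~7]{Kim} considered a matrix $M(p,q)$ whose inverse has, up to
sign, the entries $\sum_{T\in\D(\lm)}p^{|\lm|}q^{|T|}$. He observed that its row
sums do not factor nicely in general. Theorem~\ref{thm:3} makes this precise.

\begin{cor}
  Let $p$ and $q$ be nonzero complex numbers, and let $w(\eta)=p^{|\eta|}q$, where
  $|\eta|$ is the number of cells of $\eta$. If $w$ has a hook formula in length
  $2n$ for some $n\ge5$, then $p=q$.
\end{cor}
\begin{proof}
  There is a three-cell tile of height $3$ below $\Delta_n$. Under any $w_a$ its
  weight is the product $u_3u_4$ of two cell weights. By Theorem~\ref{thm:3}(1),
  we get $p^3q=(pq)^2$.
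\end{proof}

The case $p=q$ is \eqref{eq:KW1} with $q$ replaced by $q^2$. The corollary concerns
products over chords only. It does not exclude a formula of another kind for
general $p$ and $q$, and we have not found one.

The parameter $z$ can also be used to isolate a single upper path. Multiply
\eqref{eq:sym} by $a_1\cdots a_n$ and set $z=v^{-2n}$. Then $a_h$ is proportional
to $\ch{n-h}$, so $a_n=0$. The factor $a_n$ occurs in a denominator only for
$\mu=\Delta_n$, so all other terms vanish. This gives a hook formula for the
tilings of one Young diagram.

\begin{cor}
  For every $\lambda\in\Dyck(2n)$,
\[
\sum_{T\in\D(\lambda/\Delta_n)}\prod_{\eta\in T}
\frac{\ch{n-\HT(\eta)+1}}{\ch{n-\HT(\eta)}}
=\frac{\ch{n}!}{\prod_{c\in\C(\lambda)}\ch{|c|}}.
\]
\end{cor}

We leave two questions open. For a single $n$, Theorem~\ref{thm:3}(1) does not
describe the possible weights of the tiles of heights $1$ and $2$, and
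Lemma~\ref{lem:corner} shows that there is some freedom at height $1$. Also, our
proof of Theorem~\ref{thm:1} is algebraic. It would be interesting to explain the
parameter $z$ through the bijections of \cite{KMPW}.

\end{document}
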